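\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\PowWP}{\textnormal{\textsc{PowerWP}}}
\newcommand{\KP}{\textnormal{\textsc{Knapsack}}}
\newcommand{\ExpEq}{\textnormal{\textsc{ExpEq}}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\mk}[1]{\langle #1\rangle}

\title{Short proofs for knapsack problems in wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
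We give a short proof of the theorem of Figelius, Ganardi, Lohrey and Zetzsche
that solvability of exponent equations is $\NP$-complete for iterated wreath
products of free abelian groups and for free solvable groups, and that the power
word problem for these groups is in $\TC^0$. A power word is tested by
evaluating it at an explicit list of polynomially many positions. The test uses
only linear arithmetic on the exponents, so running it on unknown exponents
produces an integer linear program. This makes the analysis of semilinear
solution sets, the longest part of the original proof, unnecessary. The same
method gives their upper bounds for $G\wr\Z$ with $G$ nilpotent. We also give a
direct reduction for their $\coNP$- and $\Sigma_2^p$-hardness theorems.
\end{abstract}

\section{Introduction}

Dehn's word problem \cite{Dehn11} asks whether a product of generators of a
group is trivial. Two natural extensions arise when the product contains powers,
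whose exponents are either unknown or written in binary. For several families of
wreath products, Figelius, Ganardi, Lohrey and Zetzsche \cite{FGLZ20} determined
the complexity of both extensions. The purpose of this paper is to simplify
their proofs.

\subparagraph{Knapsack problems.}
An exponent equation over a finitely generated (f.g.) group $G$ has the form
$g_1^{x_1}\cdots g_d^{x_d}=h$, with variables ranging over $\N$. We write
$\ExpEq(G)$ for the solvability problem for finite systems of such equations.
The case of one equation with distinct variables is the knapsack problem
$\KP(G)$ of Myasnikov, Nikolaev and Ushakov \cite{MNU15}. The following results
form the background of \cite{FGLZ20} and of this paper:
\begin{itemize}
\item The problem ranges from polynomial time, for hyperbolic groups
\cite{MNU15}, to undecidable, for some nilpotent groups \cite{KLZ16}.
\item Wreath products preserve the property that all solution sets are
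effectively semilinear, and this gives decidability for free solvable groups
\cite{GKLZ18}. The thesis \cite{Fig24} studies this property quantitatively.
\item $\KP(G\wr\Z)$ is $\NP$-hard whenever $G\neq1$ \cite{GKLZ18}.
\item By extending the methods of \cite{FGLZ20}, one can characterize the wreath
products with a decidable knapsack problem \cite{BGZ21}.
\end{itemize}

\subparagraph{Power word problems.}
Lohrey and Wei\ss{} \cite{LW19} introduced the problem $\PowWP(G)$ of deciding
$u_1^{k_1}\cdots u_d^{k_d}=1$ for words $u_i$ and binary integers $k_i$. They
showed that $\PowWP(G\wr\Z)$ is in $\TC^0$ for abelian $G$, and is
$\coNP$-complete for finite non-solvable and for non-abelian free $G$.

\subparagraph{Main results.}
We reprove the six main results of \cite{FGLZ20}, keeping their numbering. Our
principal target is Theorem~\ref{thm:W-exp}, which has the longest proof there,
together with Theorem~\ref{thm:W-pow}, on which it rests. The method is easiest
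to see for nilpotent left factors.

\begin{theorem}\label{thm:nil-pow}
$\PowWP(G\wr\Z)\in\TC^0$ for every f.g.~nilpotent group $G$.
\end{theorem}

\begin{theorem}\label{thm:nil-kp}
For every finite nilpotent group $G\neq1$, both $\KP(G\wr\Z)$ and
$\ExpEq(G\wr\Z)$ are $\NP$-complete.
\end{theorem}

The original proofs construct non-commutative recurrences by induction on the
nilpotency class, and then invoke two separate reductions from
\cite{LW19,GKLZ18}. We instead multiply out a product of unitriangular matrices,
and one algorithm gives both upper bounds. As in \cite{FGLZ20}, the lower bound
in Theorem~\ref{thm:nil-kp} is the result of \cite{GKLZ18} quoted above.

For $r\ge1$ put $W_{0,r}=\Z^r$ and $W_{m+1,r}=\Z^r\wr W_{m,r}$. Every f.g.~free
solvable group is a subgroup of some $W_{m,r}$ by the Magnus embedding
\cite{Mag39}.

\begin{theorem}\label{thm:W-pow}
$\PowWP(G)\in\TC^0$ if $G=W_{m,r}$ with $m\ge0$, $r\ge1$, or if $G$ is a
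f.g.~free solvable group.
\end{theorem}

\begin{theorem}\label{thm:W-exp}
$\ExpEq(G)$ is $\NP$-complete if $G=W_{m,r}$ with $m\ge0$, $r\ge1$, or if $G$ is
a nontrivial f.g.~free solvable group.
\end{theorem}

For Theorem~\ref{thm:W-pow}, the algorithm of \cite{FGLZ20} splits a power word
into rays and determines which rays are parallel. It then computes their
intersections, partitions them into intervals, and computes the supports of sums
of arithmetic progressions. We keep the rays, the idea of counting crossings,
and the recursion through the equation $h^z=v$ (used for ordinary words in
\cite{MVW19}). The other computations are replaced by an explicit set of test
positions, whose correctness follows from one extremal argument
(Proposition~\ref{prop:W-test}).

For Theorem~\ref{thm:W-exp}, a second and longer analysis follows in
\cite[Section~5.3]{FGLZ20}. It uses orderability, decompositions into stacking
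and packed bundles, Presburger formulas for these bundles, and bounds on the
magnitude of semilinear sets. We need none of this. The algorithm for
Theorem~\ref{thm:W-pow} handles exponents only by linear operations, and that
alone implies membership in $\NP$ (Lemma~\ref{lem:symbolic}).

The last two results concern the uniformly strongly efficiently non-solvable
(uniformly SENS) groups of \cite{BFLW20}, defined in Section~\ref{sec:sens}.

\begin{theorem}\label{thm:sens-pow}
$\PowWP(G\wr\Z)$ is $\coNP$-hard for every uniformly SENS group $G$.
\end{theorem}

\begin{theorem}\label{thm:sens-kp}
$\KP(G\wr\Z)$ is $\Sigma_2^p$-hard for every uniformly SENS group $G$.
\end{theorem}

Here the gain is smaller. Theorem~\ref{thm:sens-pow} is proved by the method of
\cite{LW19}. For Theorem~\ref{thm:sens-kp} we keep the pebbles of \cite{FGLZ20},
but encode existential choices by shifts. This removes the detour through
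$G$-programs and leaves one kind of side condition instead of five.

\section{Preliminaries}

All intervals are intervals of integers.

\subparagraph{Complexity theory.}
By $\TC^0$ we mean $\mathsf{DLOGTIME}$-uniform $\TC^0$. It contains comparison,
iterated addition, iterated multiplication and division with remainder of binary
integers \cite{HAB02}. It is closed under composition and under polynomially
many parallel calls. We also use that integer programming is in $\NP$
\cite{GS78}. This is the problem whether a system of linear equations and
inequalities with binary integer coefficients has a solution in the integers.

\subparagraph{Periodic functions.}
A function $f$ on an interval $I$ \emph{has period} $q\ge1$ if $f(z)=f(z+q)$
whenever $z,z+q\in I$. It then extends to a function on $\Z$ with period $q$.
The next lemma is well known; see \cite{Sun05} for a sharper version.

\begin{lemma}\label{lem:periodic}
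Let $A$ be an abelian group and let $f\colon I\to A$ be a finite sum of
functions, each having a period at most $n$. If $f$ vanishes at $n^2$
consecutive points of $I$, then $f=0$.
\end{lemma}

\begin{proof}
Extend the summands to $\Z$ and let $\rho$ be the shift, $(\rho f)(z)=f(z+1)$.
The operator $\prod_{q=1}^n(\rho^q-1)$ annihilates every summand and hence $f$.
As a polynomial in $\rho$ it has degree at most $n^2$, and its highest and
constant coefficients are $\pm1$. So a block of $n^2$ zeros propagates in both
directions.
\end{proof}

\section{Groups}

Each group comes with a fixed finite generating set that is closed under
inverses. A word over the generators also denotes the element it represents.

\subsection{Wreath products}

An element $g\in G\wr H$ consists of a function $\tau(g)\colon H\to G$ with
finite support and a \emph{cursor} $\sigma(g)\in H$. Multiplication is given by
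\begin{equation}\label{eq:product}
\sigma(gg')=\sigma(g)\sigma(g'),\qquad
\tau(gg')(b)=\tau(g)(b)\cdot\tau(g')(\sigma(g)^{-1}b).
\end{equation}
We generate $G\wr H$ by the generators of $G$ together with those of $H$. When a
word is read from left to right, a letter of $H$ moves the cursor, and a letter
of $G$ is multiplied onto the value under the cursor. On words, $\sigma$ deletes
the letters of $G$. We write $G$ or $H$ additively when it is $\Z^r$ or $\Z$.

\subsection{From power words to exponent equations}

A \emph{power word} is an expression $w=u_1^{k_1}\cdots u_d^{k_d}$ with words
$u_i$ and integers $k_i$. Its \emph{size} is $d+\sum_i|u_i|$; the exponents do
not count. When processing $w$ we always assume $k_i\ge0$, inverting $u_i$ if
necessary. An \emph{exponent expression} has the same form, but each exponent is
either $1$ or a variable. It is a \emph{knapsack expression} if no variable
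occurs twice. Thus $\ExpEq(G)$ asks for values in $\N$ that make all expressions
in a given list trivial, and $\KP(G)$ asks this for one knapsack expression.

An \emph{additive algorithm} is a deterministic Turing machine with an
additional array of integer registers. It accesses them only by the instructions
\[
y:=c,\qquad y:=y'+y'',\qquad y:=cy',\qquad y:=\lfloor y'/c\rfloor\ \ (c>0),
\qquad\text{branch on }y\ge0,
\]
where $c$ is an integer written in binary on the tape. Each instruction is one
step. The words $u_i$ of an input power word are given on the tape and its
exponents in registers. The number of steps must be polynomial in the size of
the power word. Note that a register whose content is polynomially bounded can
be copied to the tape, by comparing it with every possible value.

Describing a computation path by a linear system is a standard technique for
additive machines over the reals \cite{Koi94,CK95}. In our setting it gives the
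following.

\begin{lemma}\label{lem:symbolic}
If an additive algorithm decides $\PowWP(G)$, then $\ExpEq(G)\in\NP$.
\end{lemma}

\begin{proof}
Simulate the algorithm on each of the given expressions, within its time bound,
leaving the variables $x$ unknown. At an assignment, introduce a fresh integer
variable $y$ for the new register content and record, respectively,
\[
y=c,\qquad y=y'+y'',\qquad y=cy',\qquad cy\le y'\le cy+c-1.
\]
At a branch, guess the outcome and record $y\ge0$ or $y\le-1$. The guesses
determine the tape, so this takes nondeterministic polynomial time. Accept if
all simulated runs accept and the recorded system, together with $x\ge0$, has an
integer solution. The latter condition is in $\NP$.

For fixed $x$, the constraints for assignments force each fresh variable to
equal the corresponding register content. The constraints for branches then say
that all guesses are right. So some sequence of guesses is accepted if and only
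if, for some $x\ge0$, the algorithm accepts all the expressions.
\end{proof}

\section{Wreath products with nilpotent left factors}

In this section we prove Theorems~\ref{thm:nil-pow} and~\ref{thm:nil-kp}. Fix a
f.g.~nilpotent group $G$. We use these textbook facts \cite{KM79,Seg83}: $G$ is
residually finite; its torsion elements form a finite normal subgroup $G_0$; a
f.g.~torsion-free nilpotent group embeds into a unitriangular group $\UT_k(\Z)$;
a finite nilpotent group is a direct product of $p$-groups; and a finite
$p$-group embeds into some $\UT_k(\F_p)$. Choose a normal subgroup $G_1$ of
finite index with $G_0\cap G_1=1$. Then $G$ embeds into $G/G_0\times G/G_1$. So
we may assume $G\le\UT_{c+1}(R)$, where $c\ge1$ and the ring $R$ is a product of
$\Z$ and finitely many fields $\F_p$.

A product of $c+1$ strictly upper triangular matrices of dimension $c+1$ is
zero. Hence, for such matrices $N_i$ and $N$,
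\begin{equation}\label{eq:expand}
\prod_{i=1}^d(1+N_i)=1+\sum_{j=1}^c\ \sum_{i_1<\dots<i_j}N_{i_1}\cdots N_{i_j},
\qquad (1+N)^k=\sum_{j=0}^c\binom kj N^j .
\end{equation}
Since $c$ is fixed, these formulas evaluate words, then their powers, and then
power words over $G$ in $\TC^0$.

\subsection{A test set in $\Z$}

Let $w=u_1^{k_1}\cdots u_d^{k_d}$ be a power word of size $n$ over $G\wr\Z$. Put
$s_i=\sigma(u_i)$, $p_0=0$ and $p_i=k_1s_1+\dots+k_is_i$. Both $s_i$ and the
support of $\tau(u_i)$ lie in $[-n,n]$. By \eqref{eq:product},
\begin{equation}\label{eq:nil}
\tau(w)(b)=f_1(b)\cdots f_d(b),\quad\text{where}\quad
f_i(b)=\prod_{z=0}^{k_i-1}\tau(u_i)(b-p_{i-1}-zs_i).
\end{equation}
As in \cite{GKLZ18,LW19}, we cut $\Z$ into intervals on which the $f_i$ are
periodic.

\begin{proposition}\label{prop:nil-test}
Let $T$ be the set of integers within distance $n+n^{2c}$ of some $p_i$. If
$\tau(w)$ is trivial on $T$, then it is trivial everywhere.
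\end{proposition}

\begin{proof}
It suffices to consider a maximal interval $I$ of points at distance more than
$n$ from all $p_i$. Fix $i$. If $I$ does not lie between $p_{i-1}$ and $p_i$,
then for $b\in I$ all factors of $f_i(b)$ are trivial. If it does, then
$s_i\neq0$ and the factors with $z\notin[0,k_i)$ would be trivial. We may then
let $z$ range over $\Z$, which shows that $f_i$ has period $|s_i|$ on $I$. In
both cases $f_i=1+N_i$ on $I$, where $N_i$ is a matrix-valued function on $\Z$
with a period at most $n$.

By \eqref{eq:expand}, $\tau(w)-1$ is on $I$ a sum of functions with periods at
most $n^c$. By maximality, $I$ is contained in $T$ or contains $n^{2c}$
consecutive points of $T$. In the second case Lemma~\ref{lem:periodic} applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:nil-pow} and~\ref{thm:nil-kp}}

\begin{proof}[Proof of Theorem~\ref{thm:nil-pow}]
We check that $p_d=0$ and, in parallel, that $\tau(w)(b)=1$ for all $b\in T$. A
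value $\tau(u_i)(e)$ is the product of those letters of $G$ in $u_i$ that are
read with the cursor at $e$. If $s_i=0$, then
$f_i(b)=(\tau(u_i)(b-p_{i-1}))^{k_i}$. Otherwise, only the factors with
$|z-\lfloor(b-p_{i-1})/s_i\rfloor|\le n$ can be nontrivial in \eqref{eq:nil}.
Thus we obtain in $\TC^0$ a power word over $G$ for $\tau(w)(b)$, and we
evaluate it by \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil-kp}]
Up to the final evaluation, the preceding algorithm is additive: it multiplies
and divides only by the numbers $s_i$, which are computed on the tape. For
finite $G$, the final evaluation is additive too. We reduce the exponents modulo
$|G|$, copy them to the tape and use the multiplication table. So
$\ExpEq(G\wr\Z)\in\NP$ by Lemma~\ref{lem:symbolic}. Its special case
$\KP(G\wr\Z)$ is $\NP$-hard \cite{GKLZ18}.
\end{proof}

\section{Iterated wreath products of free abelian groups}

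We now prove Theorems~\ref{thm:W-pow} and~\ref{thm:W-exp}, independently of the
previous section. Fix $r$, write $W_m=W_{m,r}$ and let $W_{-1}$ be the trivial
group. Then $W_m=\Z^r\wr W_{m-1}$ for all $m\ge0$.

\subsection{Commensurable elements}

Elements $g,h$ are \emph{commensurable} if $g^x=h^y$ for some nonzero integers
$x,y$. This is an equivalence relation. The following facts also appear in
\cite{FGLZ20}, where (i) is deduced from orderability.

\begin{lemma}\label{lem:roots}
Let $g,h\in W_m$.
\begin{enumerate}
\item[(i)] If $g^k=h^k$ with $k\ge1$, then $g=h$. In particular, $W_m$ is
torsion-free.
\item[(ii)] If $g,h\neq1$ are commensurable and are given by words of length at
most $n$, then $g^x=h^y$ for some $x\in[1,n]$ and $y\in[-n,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=-1$ is trivial.

(i) By induction, $\sigma(g)=\sigma(h)=:s$. Let $s$ act on functions by left
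translation and put $\delta=\tau(g)-\tau(h)$. Then \eqref{eq:product} gives
$(1+s+\dots+s^{k-1})\delta=0$. If $s=1$, then $\delta=0$. Otherwise, applying
$1-s$ gives $s^k\delta=\delta$. As $s$ has infinite order and $\delta$ has
finite support, again $\delta=0$.

(ii) By (i) we have $g^x=h^y$ with coprime $x>0$ and $y\neq0$. We show that any
such relation satisfies $x,|y|\le n$. Since $W_{m-1}$ is torsion-free,
$\sigma(g)$ and $\sigma(h)$ are both nontrivial or both trivial. In the first
case we apply induction to them. In the second, $x\tau(g)=y\tau(h)\neq0$. Some
coordinate of this identity reads $x\alpha=y\beta$ with
$0<|\alpha|,|\beta|\le n$, and so $x\mid\beta$ and $y\mid\alpha$.
\end{proof}

\subsection{A test set in $W_{m-1}$}

Let $w=u_1^{k_1}\cdots u_d^{k_d}$ be a power word of size $n$ over $W_m$.
Consider an occurrence $u_i=u'au''$ of a letter $a$ of the left factor $\Z^r$.
Its $k_i$ copies add $a$ at the positions $gh^z$, $0\le z<k_i$, where
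\[
g=\sigma(u_1^{k_1}\cdots u_{i-1}^{k_{i-1}}u'),\qquad h=\sigma(u''u').
\]
Index these occurrences by a set $J$, and write $(a_j,g_j,h_j,e_j)$ for the data
$(a,g,h,k_i)$ of $j\in J$. Then $|J|\le n$, each $g_j$ is a power word, each
$h_j$ is a word of length at most $n$, and
\begin{equation}\label{eq:rays}
\tau(w)=\sum_{j\in J}f_j,\quad\text{where}\quad
f_j(b)=\bigl|\{z\in[0,e_j): g_jh_j^z=b\}\bigr|\cdot a_j .
\end{equation}
A nonzero value of $\tau(w)$, if there is one, can always be found near an end
of one of these progressions.

\begin{proposition}\label{prop:W-test}
If $\tau(w)\neq0$, then $\tau(w)$ is nonzero at some point of
\[
T(w)=\{\,g_jh_j^z\,h_i^{-\ell} : i,j\in J,\ \ \min(|z|,|z-e_j|)\le n,\ \
0\le\ell\le n^3\,\}.
\]
\end{proposition}

\begin{proof}
Let $f=\tau(w)$ and $f(b)\neq0$. Partition $J$ according to commensurability of
the $h_j$. For some class $C$, the function $F=\sum_{j\in C}f_j$ is nonzero at
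$b$. Choose $i\in C$ and put $h=h_i$. If $h=1$, then $h_j=1$ for all $j\in C$,
so $b$ is one of the $g_j$ and lies in $T(w)$. Assume therefore that $h$ has
infinite order. Since $f$ has finite support, there is a largest $\ell\ge0$ such
that $f$ and $F$ are both nonzero at $bh^\ell$. Replace $b$ by this point. We
claim that $b\in T(w)$.

For $j\notin C$ there is at most one $\ell$ with $f_j(bh^\ell)\neq0$. Indeed,
two such values would make a nontrivial power of $h$ equal to a power of $h_j$.
If $\ell>0$ and $F(bh^\ell)\neq0$, then $f(bh^\ell)=0$ by the choice of $b$, so
$f_j(bh^\ell)\neq0$ for some $j\notin C$. Hence there are fewer than $n$ such
$\ell$. Cutting $[1,n^3]$ into $n$ blocks of length $n^2$, we see that
$\ell\mapsto F(bh^\ell)$ vanishes on a whole block. But it does not vanish at
$0$. By Lemma~\ref{lem:periodic}, there is $j\in C$ such that
$\ell\mapsto f_j(bh^\ell)$ has no period at most $n$ on $[0,n^3]$.

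By Lemma~\ref{lem:roots}, $h^x=h_j^y$ with $1\le x\le n$ and $|y|\le n$. As $x$
is not a period, some $\ell\in[0,n^3]$ satisfies
\[
f_j(bh^\ell)\neq f_j(bh^{\ell+x})=f_j(bh^\ell h_j^y).
\]
Since $h_j$ has infinite order, \eqref{eq:rays} shows that $bh^\ell=g_jh_j^z$
for some $z$ such that exactly one of $z$ and $z+y$ lies in $[0,e_j)$. Thus $z$
is within distance $n$ of $0$ or of $e_j$, and $b=g_jh_j^zh_i^{-\ell}\in T(w)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:W-pow} and~\ref{thm:W-exp}}

\begin{proposition}\label{prop:algorithm}
For each $m$, the problem $\PowWP(W_m)$ is in $\TC^0$ and is decided by an
additive algorithm.
\end{proposition}

\begin{proof}
We define three procedures by recursion on $m$. Here $w$ is a power word over
$W_m$, $b$ is a power word over $W_{m-1}$, and $h$ is an ordinary word with
$h\neq1$ in $W_m$.
\begin{itemize}
\item $\Eval_m(w,b)$ returns $\tau(w)(b)\in\Z^r$.
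\item $\Log_m(h,w)$ returns the unique $z$ with $h^z=w$ if there is one, and an
arbitrary integer otherwise.
\item $\Test_m(w)$ decides whether $w=1$.
\end{itemize}
The procedure $\Test_{-1}$ always accepts, and $\Log_{-1}$ is never called. Let
$m\ge0$. All equalities in $W_{m-1}$ below are decided by $\Test_{m-1}$.

\smallskip\noindent
$\Eval_m(w,b)$ sums the values $f_j(b)$ from \eqref{eq:rays}. If $h_j=1$, this
value is $e_ja_j$ when $b=g_j$, and $0$ otherwise. If $h_j\neq1$, let
$z=\Log_{m-1}(h_j,g_j^{-1}b)$. The value is $a_j$ when $0\le z<e_j$ and
$g_jh_j^z=b$, and $0$ otherwise.

\smallskip\noindent
$\Log_m(h,w)$ returns $\Log_{m-1}(\sigma(h),\sigma(w))$ if $\sigma(h)\neq1$.
Otherwise $\tau(h)\neq0$, and $\tau(h^z)=z\tau(h)$ for all $z$. Using $\Eval_m$,
find the first prefix $u$ of $h$ with $\tau(h)(\sigma(u))\neq0$, and the first
nonzero coordinate $\alpha$ of this vector. Compute the same coordinate $\beta$
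of $\tau(w)(\sigma(u))$, and return $\lfloor\beta/\alpha\rfloor$.

\smallskip\noindent
$\Test_m(w)$ accepts if $\sigma(w)=1$ and $\Eval_m(w,b)=0$ for all $b\in T(w)$.
This is correct by Proposition~\ref{prop:W-test}.

\smallskip
Each procedure has a bounded number of stages. A stage consists of $\TC^0$
operations on words and integers, or of polynomially many parallel calls with
arguments of polynomial size. The nesting depth of the calls depends only on
$m$. Hence $\Test_m$ is computable in $\TC^0$.

The procedures are also additive. All words stay on the tape, while exponents
and coordinates are kept in registers. The registers are only added, compared,
multiplied by constants, and divided by numbers $\alpha$. As $|\alpha|\le|h|$,
such a divisor can first be copied to the tape.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:W-pow} and~\ref{thm:W-exp}]
Proposition~\ref{prop:algorithm} and Lemma~\ref{lem:symbolic} give both upper
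bounds for $W_m$. They pass to every f.g.~subgroup $G$, and so to free solvable
groups, by substituting fixed words for the generators of $G$.

If $G\neq1$, then $G$ contains an element $g$ of infinite order. The equation
$g^xg^yg^zg^{-1}=1$ says that one of $x,y,z\in\N$ is $1$ and the other two are
$0$. Systems of these equations express one-in-three satisfiability without
negations, which is $\NP$-hard \cite{Sch78}.
\end{proof}

\section{Wreath products with non-solvable left factors}

It remains to prove Theorems~\ref{thm:sens-pow} and~\ref{thm:sens-kp}. Let $t$
be the generator of $G\wr\Z$ that moves the cursor by $+1$.

\subsection{Uniformly SENS groups}\label{sec:sens}

Given elements $g_v$ for $v\in\{0,1\}^d$, define $g_v=[g_{v0},g_{v1}]$ for
shorter strings $v$. Let $K_d((g_v)_v)$ be the element obtained for the empty
string. Written out, $K_d$ is a product of $4^d$ factors $g_v^{\pm1}$ with
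$|v|=d$. It is trivial as soon as one $g_v$ is trivial.

A f.g.~group $G$, with $1$ among its generators, is \emph{uniformly SENS}
\cite{BFLW20} if there are a constant $\mu$ and words $w_{d,v}$ of length
$2^{\mu d}$, for all $d\in\N$ and $v\in\{0,1\}^d$, with two properties. First,
$K_d((w_{d,v})_v)\neq1$ for every $d$. Second, given $v$, a binary position and
a letter, a random access Turing machine can decide in linear time whether
$w_{d,v}$ has this letter at this position.

Fix such a group. Suppose that $f_v\colon\Z\to G$ equals $w_{d,v}$ on a finite
set $D_v$ and is trivial elsewhere. Since functions multiply pointwise,
\begin{equation}\label{eq:intersection}
K_d((f_v)_v)=1\iff\bigcap_v D_v=\emptyset .
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:sens-pow} and~\ref{thm:sens-kp}}

Let $\Phi$ be a nonempty 3-CNF formula whose variables are partitioned into $X$
and $Y$. It is $\Sigma_2^p$-hard to decide whether some assignment of $X$ has no
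extension satisfying $\Phi$ \cite{Sto76}. For $X=\emptyset$ this is the
$\coNP$-hard unsatisfiability problem.

Assign the first $|X\cup Y|$ primes $p_Z$ to the variables $Z$, and let $M$ be
their product. An integer $s$ encodes the assignment in which $Z$ is true if and
only if $p_Z\mid s$. We form a list of sets $L_v\subseteq\Z$ with periods
$q_v\mid M$:
\begin{itemize}
\item for each clause, the set of integers whose assignment satisfies it, where
$q_v$ is the product of the primes of its variables;
\item for each $Z\in X$, the \emph{selector} $p_Z\Z$, where $q_v=p_Z$.
\end{itemize}
By repeating a clause we may assume that $v$ ranges over $\{0,1\}^d$, with
$d=O(\log|\Phi|)$. For $\varepsilon=\pm1$ let
$U_{v,\varepsilon}=\prod_{s=0}^{q_v-1}(c_st)$, where $c_s=w_{d,v}^\varepsilon$
if $s\in L_v$ and $c_s$ is empty otherwise. Started with the cursor at $a$, the
power $U_{v,\varepsilon}^y$ multiplies $w_{d,v}^\varepsilon$ onto each position
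of $(a+L_v)\cap[a,a+yq_v)$. These words, and the expressions below, have
polynomial length and are computable in logspace.

\begin{proof}[Proof of Theorem~\ref{thm:sens-pow}]
Let $X=\emptyset$. Replace each factor $g_v^\varepsilon$ of $K_d$ by
$U_{v,\varepsilon}^{M/q_v}t^{-M}$, and apply \eqref{eq:intersection} with
$D_v=L_v\cap[0,M)$. By the Chinese remainder theorem, the resulting power word
is trivial if and only if $\Phi$ is unsatisfiable.
\end{proof}

A \emph{marked expression} is a knapsack expression over $G\wr\Z$ with markers
$\mk P$ inserted between its factors. A valuation is \emph{consistent} if, for
each marker, the cursor has the same position at all of its occurrences. Such
conditions are called loop constraints in \cite{BGZ21}. The pebbles of
\cite{FGLZ20} eliminate them.

\begin{lemma}\label{lem:markers}
The existence of a consistent solution of a marked expression reduces in
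logspace to $\KP(G\wr\Z)$.
\end{lemma}

\begin{proof}
Fix $g\in G\setminus\{1\}$. Number the pairs of occurrences of equal markers
from $1$ to $k$. Work in $G^{k+1}\wr\Z$, with the given expression in coordinate
$0$. For the $i$-th pair, insert $g$ at the first occurrence and $g^{-1}$ at the
second, both in coordinate $i$. They cancel if and only if the two cursor
positions agree. Finally, substitute $t^{k+1}$ for $t$, and $t^iat^{-i}$ for a
letter $a$ in coordinate $i$. This embeds $G^{k+1}\wr\Z$ into $G\wr\Z$ by
interleaving the coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens-kp}]
Write $u^*$ for a power of $u$ with a fresh variable. We use markers $O$, $B$,
$S_v$ and $N_v$, where $S_v$ is the marker $O$ unless $L_v$ is a selector. Our
expression starts with
\[
\mk O\prod_{Z\in X\cup Y}\bigl(t^{p_Z}(t^{p_Z})^*\mk B\,(t^{-1})^*\mk O\bigr).
\]
It continues with $K_d$, in which each factor $g_v^\varepsilon$ is replaced by
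\[
(t^{-1})^*\mk{S_v}\;U_{v,\varepsilon}^*\,\mk{N_v}\;(t^{-1})^*\mk B\;
(t^{-1})^*\mk O .
\]
Denote the position of a marker by its name. The consistent valuations
correspond exactly to the following choices: $O=0$; $B$ is a positive multiple
of $M$; $S_v\le0$ for selectors and $S_v=0$ for clauses; and $N_v\ge B$ with
$N_v\equiv S_v\pmod{q_v}$.

For such a choice the expression evaluates to $K_d((f_v)_v)$, with
$D_v=(S_v+L_v)\cap[S_v,N_v)$. Every interval $[S_v,N_v)$ contains $[0,M)$, and
every set $S_v+L_v$ has period $M$. By \eqref{eq:intersection}, the value is
trivial if and only if $\bigcap_v(S_v+L_v)=\emptyset$.

Let $\alpha$ be the assignment of $X$ in which $Z$ is true if and only if $p_Z$
divides the shift $S_v$ of its selector. Every assignment of $X$ arises in this
way. By the Chinese remainder theorem, the integers that lie in all shifted
selectors encode exactly the extensions of $\alpha$. So the intersection is
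empty if and only if no extension of $\alpha$ satisfies $\Phi$.
Lemma~\ref{lem:markers} completes the reduction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BFLW20}
L.~Bartholdi, M.~Figelius, M.~Lohrey, and A.~Wei\ss.
Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word
problems. \emph{ACM Trans. Comput. Theory} 14, 2022. Conference version in
\emph{Proc. CCC 2020}.

\bibitem{BGZ21}
P.~Bergstr\"a\ss er, M.~Ganardi, and G.~Zetzsche.
A characterization of wreath products where knapsack is decidable.
In \emph{Proc. STACS 2021}. arXiv:2101.06132.

\bibitem{CK95}
F.~Cucker and P.~Koiran.
Computing over the reals with addition and order: higher complexity classes.
\emph{J. Complexity} 11:358--376, 1995.

\bibitem{Dehn11}
M.~Dehn. \"Uber unendliche diskontinuierliche Gruppen.
\emph{Math. Ann.} 71:116--144, 1911.

\bibitem{Fig24}
M.~Figelius. \emph{On the Knapsack Problem and Semilinear Sets}.
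Dissertation, Universit\"at Siegen, 2024.

\bibitem{FGLZ20}
M.~Figelius, M.~Ganardi, M.~Lohrey, and G.~Zetzsche.
The complexity of knapsack problems in wreath products.
In \emph{Proc. ICALP 2020}, article 126. Numbering refers to the full version,
arXiv:2002.08086.

\bibitem{GKLZ18}
M.~Ganardi, D.~K\"onig, M.~Lohrey, and G.~Zetzsche.
Knapsack problems for wreath products.
In \emph{Proc. STACS 2018}. arXiv:1709.09598.

\bibitem{GS78}
J.~von zur Gathen and M.~Sieveking.
A bound on solutions of linear integer equalities and inequalities.
\emph{Proc. Amer. Math. Soc.} 72:155--158, 1978.

\bibitem{HAB02}
W.~Hesse, E.~Allender, and D.~A.~M. Barrington.
Uniform constant-depth threshold circuits for division and iterated
multiplication. \emph{J. Comput. System Sci.} 65:695--716, 2002.

\bibitem{KM79}
M.~I. Kargapolov and Ju.~I. Merzljakov.
\emph{Fundamentals of the Theory of Groups}. Springer, 1979.

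\bibitem{Koi94}
P.~Koiran. Computing over the reals with addition and order.
\emph{Theoret. Comput. Sci.} 133:35--47, 1994.

\bibitem{KLZ16}
D.~K\"onig, M.~Lohrey, and G.~Zetzsche.
Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free
groups. In \emph{Algebra and Computer Science}, Contemp. Math. 677, 2016.

\bibitem{LW19}
M.~Lohrey and A.~Wei\ss. The power word problem.
In \emph{Proc. MFCS 2019}. arXiv:1904.08343.

\bibitem{Mag39}
W.~Magnus. On a theorem of Marshall Hall.
\emph{Ann. of Math.} 40:764--768, 1939.

\bibitem{MVW19}
A.~Miasnikov, S.~Vassileva, and A.~Wei\ss.
The conjugacy problem in free solvable groups and wreath products of abelian
groups is in $\TC^0$. \emph{Theory Comput. Syst.} 63:809--832, 2019.

\bibitem{MNU15}
A.~Myasnikov, A.~Nikolaev, and A.~Ushakov. Knapsack problems in groups.
\emph{Math. Comp.} 84:987--1016, 2015.

\bibitem{Sch78}
T.~J. Schaefer. The complexity of satisfiability problems.
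In \emph{Proc. STOC 1978}, 216--226.

\bibitem{Seg83}
D.~Segal. \emph{Polycyclic Groups}. Cambridge University Press, 1983.

\bibitem{Sto76}
L.~J. Stockmeyer. The polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.} 3:1--22, 1976.

\bibitem{Sun05}
Z.-W. Sun. A local-global theorem on periodic maps.
\emph{J. Algebra} 293:506--512, 2005.

\end{thebibliography}
\end{document}
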